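\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\be}{\mathbf e}
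\newcommand{\bI}{\mathbf I}
\newcommand{\sd}{\mathsf d}
\newcommand{\wf}{\mathsf f}
\newcommand{\wg}{\mathsf g}
\newcommand{\la}{\lessapprox}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Entropy solutions of the compressible Euler--Maxwell equations with H\"older exponent below $2/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isentropic compressible Euler--Maxwell equations on the three-dimensional torus, for an arbitrary smooth pressure law and arbitrary smooth electron and ion densities. For every $\beta<\frac27$ we construct uncountably many solutions with the same initial data, with smooth density, momentum in $C^\beta$ and electromagnetic field in $C^{1,\beta}$. Their local energy dissipation is any prescribed smooth function. This doubles the range $\beta<\frac17$ obtained by Mao and Qu. Each step of our convex integration scheme uses two generations of waves. The second generation consists in part of shear waves which cross the Mikado flows of the first and carry away their energy error.
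\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T>0$ and $\T^3=(\R/2\pi\Z)^3$. An electron fluid of density $n$ and momentum $m$, moving through ions of fixed density $h=h(x)$, is governed by the Euler--Maxwell system
\begin{equation}\label{EM}
\left\{\begin{aligned}
&\partial_tn+\Div m=0,\\
&\partial_tm+\Div\Big(\frac{m\otimes m}{n}\Big)+\nabla p(n)=-nE-m\times B,\\
&\partial_tE-\curl B=m,\qquad \Div E=h-n,\\
&\partial_tB+\curl E=0,\qquad\ \Div B=0
\end{aligned}\right.
\end{equation}
on $[0,T]\times\T^3$. Let $P$ be a pressure potential, so that $nP'(n)=P(n)+p(n)$. The local energy dissipation of a weak solution is the distribution $\sd$ defined by
\begin{equation}\label{energy}
\partial_t\Big(\frac{|m|^2}{2n}+\frac{|E|^2+|B|^2}{2}+P(n)\Big)+\Div\Big(\Big(\frac{|m|^2}{2n^2}+P'(n)\Big)m+E\times B\Big)=-\sd .
\end{equation}
An \emph{entropy solution} is a weak solution with $\sd\geq0$.

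For the incompressible Euler equations, energy is conserved above the H\"older exponent $\frac13$ \cite{CET}. Below it, the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS13}, combined with the Mikado flows of \cite{DaS}, produces solutions that violate energy conservation \cite{Is18,BDSV}. The local energy inequality is harder to impose. Bounded examples appear in \cite{DS10} and H\"older continuous ones in the work of Isett \cite{Is22}. De Lellis and Kwon \cite{DK} reached every exponent below $\frac17$. Giri, Kwon and Novack \cite{GKN} reached $\frac13$ on the $L^3$-based Besov scale, with solutions that are not shown to be continuous.

For the isentropic compressible Euler equations, Giri and Kwon \cite{GK} obtained non-unique entropy solutions with smooth density and exponent below $\frac17$. Mao and Qu \cite{MQ26} recently reached $\frac13$ for this system when $p'>0$, but with a H\"older continuous density and without the entropy inequality.

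Smooth solutions of \eqref{EM} near equilibrium exist globally on the torus \cite{Peng}. In contrast, Mao and Qu \cite[Theorems 1.1 and 1.2]{MQ23} constructed solutions of \eqref{EM} with $n\in C^\infty$, $m\in C^\beta$ and $E,B\in C^{1,\beta}$ for $\beta<\frac17$. They obtained infinitely many with the same data and $\sd=0$, and one with $\sd>0$. To our knowledge, $\frac17$ has remained the best exponent for \eqref{EM}.

\subsection{Main results}

\begin{thm}\label{main}
Let $0\leq\beta<\frac27$. Let $n_0,h\in C^\infty(\T^3)$ satisfy $n_0\geq\varepsilon_0>0$ and $\int n_0=\int h$, and let $p\in C^\infty([\varepsilon_0,\infty))$. For every $\sd\in C^\infty([0,T]\times\T^3)$ and $t_0\in(0,T)$, there are uncountably many weak solutions of \eqref{EM} and \eqref{energy} with
\[
n(t,x)=n_0(x),\qquad m\in C^\beta([0,T]\times\T^3),\qquad E,B\in C^{1,\beta}([0,T]\times\T^3),
\]
all of which coincide on $[0,t_0]\times\T^3$.
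\end{thm}

The choices $\sd=0$ and $\sd=1$ give the following extension of both theorems of \cite{MQ23}.

\begin{thm}\label{second}
For $\beta,n_0,h,p$ as above, some initial datum with density $n_0$ generates infinitely many entropy solutions of the above regularity which satisfy the local energy equality. Another such datum generates infinitely many which satisfy the entropy inequality strictly.
\end{thm}

Commutator estimates as in \cite{CET,FGSW} force $\sd=0$ when $\beta>\frac13$, and we expect Theorem \ref{main} to hold for all $\beta<\frac13$. We do not prove this. The range $\frac27\leq\beta\leq\frac13$ is left open.

The following heuristic count explains our exponent. Normalize one step of the iteration so that the perturbation and the gradient of the background velocity have size one, and let $N$ be the new frequency. Mikado flows leave errors of size at least $N^{-1}$ in the stress and in the energy current. The current is cubic, so the next perturbation needs amplitude $N^{-1/3}$. It lives in a flow of gradient $N$, so its natural length is $N^{-4/3}$, and the count gives the exponent $\frac14$. In \cite{DK,GK,MQ23} the errors have size $N^{-1/2}$, because Mikado flows from consecutive time intervals must be kept apart. This gives $\frac17$.

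We use three devices to pass both of these values.
\begin{enumerate}
\item Consecutive time intervals are separated before any velocity is added, by concentrating the stress on a finite cascade of thinner and weaker tubes.
\item The current left inside a Mikado flow is cancelled in the same step by shear waves of amplitude $N^{-1/3}$ and frequency $N^2$ which cross it. Their phase is constant along the Mikado flow, so they are not distorted by it. Their velocity is almost perpendicular to it, so the large stress which they generate does almost no work.
\item Forces normal to these shear waves are written as a pressure gradient, which also does almost no work.
\end{enumerate}
The next amplitude is then $N^{-2/3}$, the gradient is $N^{5/3}$, and the natural length is $N^{-7/3}$.

Several ingredients come from earlier work. The relaxed energy balance and its cancellation by cubic terms are from \cite{Is22,DK}, and the reserve of isotropic stress is from \cite{GK}. Generating the electromagnetic field from an oscillating potential is the idea of \cite{MQ23}. Double curl potentials appear in \cite{IO}. Higher order stresses, pipes at several scales and iterated oscillatory antidivergences are used in \cite{BMNV,GKN}.

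\subsection{Organization of the paper}
Section \ref{s:ind} states the inductive proposition and Section \ref{s:moll} treats the mollification. The building blocks are introduced in Section \ref{s:blocks}. Section \ref{s:first} constructs the first generation of waves. Section \ref{s:errors} constructs the second and estimates the new errors. The inductive proposition is proved in Section \ref{s:proof}, the starting tuple is built in Section \ref{s:start}, and the theorems are proved in Section \ref{s:thm}. The appendix lists the rules of Gevrey calculus that we use.

\section{Induction scheme}\label{s:ind}

From now on $n=n_0$, and $\sd$ is extended smoothly to all times. We write $\av{\cdot}$ for the average over a period and $\|\cdot\|_\gamma$ for the $C^\gamma$ norm in time and space.

\begin{df}
An \emph{Euler--Maxwell--Reynolds flow} is a smooth tuple $(m,M,Q,E,B)$, with $M$ symmetric and $\av B=0$, which solves the last two lines of \eqref{EM} and
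\begin{equation}\label{relaxed}
\begin{aligned}
\partial_tm+\Div M+\nabla p(n)+nE+m\times B&=0,\\
\tfrac12\partial_t\tr M+\Div\big(Q+P'(n)m\big)+m\cdot E&=-\sd .
\end{aligned}
\end{equation}
A \emph{splitting} of the flow is a representation $(n,m,M,Q)=\cN(\rho,v,R,J)+\cW$, where $\rho=\rho(x)>0$, $\Div(\rho v)=0$, and
\[
\cN(\rho,v,R,J)=\big(\rho,\ \rho v,\ \rho v\otimes v+R,\ \tfrac12\rho|v|^2v+Rv+\tfrac12(\tr R)v+J\big).
\]
\end{df}

The stress $R$ and the current $J$ are treated by convex integration. The term $\cW$ stores small errors until the iteration reaches their scale.

To avoid a loss of derivatives we work in Gevrey classes. Given a finite family $\cX$ of vector fields, we say that $f\in\cG_\cX(A)$ \emph{with constant $C$} if
\[
|X_1\cdots X_kf|\leq C^{k+1}(k!)^2A\qquad\text{for all }k\geq0\text{ and }X_1,\dots,X_k\in\cX .
\]
All cutoffs and profiles below are Gevrey of order two.

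We fix, in this order, a small rational $\epsilon>0$, a large $K\in3\mathbb N$ with $\epsilon K\in\mathbb N$, a small $\delta>0$, and a constant $\Lambda$ given by Section \ref{s:start}. A step of the iteration is described by an amplitude $a$ and a time scale $\tau$. We set
\begin{equation}\label{par}
\begin{gathered}
\ell=a\tau,\qquad\theta=\lceil a^{-\delta}\rceil^{-1},\qquad N=\theta^{-K},\qquad b=N^{-1/3},\\
a'=N^{-2/3+\epsilon}a,\qquad\tau'=N^{-5/3-2\epsilon}\tau .
\end{gathered}
\end{equation}
Primes mark the parameters of the next step. We assume $\ell^{-1}\in\mathbb N$ and $a^6\leq\tau\leq a^{5/2}$, and both properties pass to $(a',\tau')$. For small $\delta$ we have $\theta'\geq\theta^2$ and $N'\leq N^{1+\epsilon}$, and any absolute power of $N$ is an arbitrarily small power of $a^{-1}$.

Let $D_t=\partial_t+v\cdot\nabla$ and $\cX=\{\tau D_t,\,b^{-1}\ell\nabla\}$. The inductive estimates are
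\begin{gather}
\rho\in\cG_\cX(1),\quad\tau\nabla v\in\cG_\cX(\theta),\quad\tau D_tv\in\cG_\cX(a),\quad R-a^2\Id\in\cG_\cX(\theta a^2),\quad J\in\cG_\cX(a^3),\label{H1}\\
\|\cW\|_0\leq a^{3.05},\qquad\tau^{4/3}\|\cW\|_{4/3}\leq a^{3.1},\label{H2}\\
\|m\|_k+\|(E,B)\|_{k+1}\leq(\Lambda-a^{1/2})\ell^{-k}\qquad(0\leq k\leq4),\label{H3}
\end{gather}
where \eqref{H1} holds with constant $\Lambda$. They imply that $\rho$ is close to $n$ and that $|v|\leq C\Lambda$.

\begin{pp}[Inductive proposition]\label{ind}
Let $a$ be sufficiently small. Consider a flow on $[-t_1,T+t_1]$, $4\tau<t_1\leq1$, with a splitting that satisfies \eqref{H1}--\eqref{H3}. Then there is a flow on $[-t_1+4\tau,T+t_1-4\tau]$ with a splitting that satisfies \eqref{H1}--\eqref{H3} for $(a',\tau')$, such that
\begin{equation}\label{incr}
\|m'-m\|_k+\|(E'-E,B'-B)\|_{k+1}\leq N^{c}a\ell^{-k}\qquad(0\leq k\leq4)
\end{equation}
with an absolute exponent $c$. The output depends continuously on the input in the $C^\infty$ topology. For $t^*\geq0$, its restriction to $t\leq t^*$ depends only on the restriction of the input to $t\leq t^*+4\tau$.
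\end{pp}

\section{Mollification}\label{s:moll}

We first move the slow part of $\cW$ into the main term. Let $\cW^*$ be the convolution of $\cW$ with an even Gevrey kernel supported in a space-time ball of radius $\tau$. The map $\cN$ has an explicit rational inverse, so we may define
\[
\cN(\rho^*,v^*,R^*,J^*)=\cN(\rho,v,R,J)+\cW^* .
\]
The first component of $\cW$ is independent of time and the second is divergence free. Hence we obtain another splitting of the same flow, with remainder $\cW-\cW^*$.

Since $v\in\cG_\cX(1)$ and $b^{-1}\ell\leq\tau$, rule (A2) of the appendix gives $\cW^*\in\cG_\cX(a^{3.05})$. The differences $\rho^*-\rho$, $v^*-v$, $R^*-R$, $J^*-J$ therefore lie in this class. By (A3), the starred fields satisfy \eqref{H1} with a constant depending on $\Lambda$. Moreover $\tau'/\tau\leq(a'/a)^{5/2}$, so
\begin{equation}\label{oldW}
\begin{aligned}
\|\cW-\cW^*\|_0&\leq Ca^{3.1}\leq\tfrac12(a')^{3.05},\\
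(\tau')^{4/3}\|\cW-\cW^*\|_{4/3}&\leq C(a'/a)^{10/3}a^{3.1}\leq\tfrac12(a')^{3.1}.
\end{aligned}
\end{equation}
We drop the stars from now on.

\section{Building blocks}\label{s:blocks}

\subsection{Rescaling}
Until the end of Section \ref{s:errors} we measure time in units of $\tau$, length in units of $\ell$, and $v,R,J$ in units of $a,a^2,a^3$. Since $\ell^{-1}\in\mathbb N$, functions of period $2\pi$ are defined on the rescaled torus.

We write $f\lesssim_\lambda A$ if $f\in\cG_{\{D_t,\lambda^{-1}\nabla\}}(A)$ with a constant $C$ independent of $a$, and we call $\lambda$ the frequency. We write $f\la_\lambda A$ if the constant is $C\theta^{-c}$, where $c$ is absolute. In particular $c$ does not depend on $K$, although $C$ may. Other families of vector fields are indicated by a subscript, and an $O(\cdot)$ always includes the derivative bounds of the class in use. All these bounds are pointwise and can be checked region by region. A term is \emph{negligible} if it is $\la a^{100}$. An operator \emph{costs} $\lambda$ if it multiplies the size $A$ by $\lambda$.

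The hypothesis \eqref{H1} now reads
\begin{equation}\label{H}
\rho,\ av,\ D_tv,\ J\lesssim_b1,\qquad\nabla v,\ R-\Id\lesssim_b\theta .
\end{equation}
For the fields $\cN(\rho,v,R,J)$, the expressions $\partial_tm+\Div M$ and $\frac12\partial_t\tr M+\Div Q$ are equal to
\[
\cF=\rho D_tv+\Div R,\qquad\cH=v\cdot\cF+\cE(v,R,J),
\]
where
\[
\cE(v,R,J)=\tfrac12\partial_t\tr R+\tfrac12\Div(v\tr R)+R:\nabla v+\Div J .
\]
Put $c'=(a'/a)^2$. The core of the paper is the following statement. Waves are defined in Section \ref{s:waves}.

\begin{pp}\label{core}
There are $w,R',J'$ such that passing from $(v,R,J)$ to $(v+w,R',J')$ changes $\cF$ and $\cH$ by terms $\la a^{99}$, and
\[
w\la1,\qquad\nabla w\la N^{5/3},\qquad R'-c'\Id\la N^{-4/3},\qquad J'\la N^{-2},
\]
all with respect to the family $\{N^{-5/3}(D_t+w\cdot\nabla),\,N^{-2}\nabla\}$. Moreover, $\rho w$ is the curl of a sum of boundedly many nonresonant waves $V\la1$.
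\end{pp}

\subsection{Backward flows and streams}
For $i\in\Z$ let $\Phi_i$ solve $D_t\Phi_i=0$ with $\Phi_i(i,x)=x$. By (A4), $\nabla\Phi_i-\Id\lesssim_b\theta$ for $|t-i|\leq1$. Let $\Phi^+=\Phi_i$ on $(i-1,i+1)$ for even $i$, and define $\Phi^-$ in the same way with odd $i$.

Let $z$ be one of these charts, possibly composed with a rigid motion, and let $\operatorname{adj}$ denote the adjugate matrix. Set
\[
\xi^\sharp=\operatorname{adj}(\nabla z)\,\xi,\qquad S^\sharp=\operatorname{adj}(\nabla z)\,S\operatorname{adj}(\nabla z)^\top,\qquad e_j=\be_j^\sharp .
\]
A hat denotes the inverse of $\sharp$, and $\bI$ is the identity matrix in the chart. We write $\partial_j=\partial/\partial z_j$, and hatted fields are differentiated in $z$. Then
\begin{equation}\label{piola}
\begin{gathered}
\curl\big((\nabla z)^\top V\big)=(\curl_zV)^\sharp,\qquad\Div J=\det\nabla z\,\Div\hat J,\\
\Div S=\det\nabla z\,(\Div\hat S)^\sharp+O(b\hat S).
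\end{gathered}
\end{equation}
The last error is a linear function of $\hat S$ with coefficients $\lesssim_bb$. We call a vector \emph{tangential} if it is orthogonal to $\nabla z_3$, and a symmetric tensor $S$ tangential if $S\nabla z_3=0$. Let $\Pi$ be the orthogonal projection onto tangential vectors.

A \emph{stream} $(Z,s)$ consists of a vector field $Z$ and a scalar function $s$ with $|s|\leq C$. It stands for the stress and current
\[
\big(\rho Z\otimes Z,\ \tfrac12s\rho|Z|^2Z\big).
\]
It is a \emph{lattice stream} if $Z=\alpha\xi^\sharp$ with $\xi\in\Z^3$, for the chart $\Phi^+$ or $\Phi^-$. We call $\pm$ its sign.

Streams can be localized. Suppose that $\chi_j\geq0$, $\sum\chi_j^2=1$, and that on the support of each $\chi_j$ a given pair is a sum of streams $(Z,s)$. Then it is globally the sum of the streams $(\chi_jZ,\,s/\sum_i\chi_i^3)$.

The next lemma is a version of Nash's decomposition, see \cite{DaS,DK}.

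\begin{lm}[Geometric lemma]\label{geo}
Let $\mathcal K$ be a compact set of positive definite symmetric tensors on $\R^3$, or on a plane $k^\perp$ with $k\in\Z^3$. There is a finite set of integer directions in that space with the following property. If $A^{-2}\hat S\in\mathcal K$, and $\hat J$ lies in that space with $|\hat J|\leq CA^3$, then $(S,J)$ is a sum of lattice streams in these directions. The functions $\alpha/A>0$ and $s$ depend analytically on $A^{-2}\hat S$, $A^{-3}\hat J$, $\rho$ and the gradient of the chart.
\end{lm}

\begin{proof}
Choose the directions so that $\mathcal K$ lies in the interior of the cone generated by the tensors $\xi\otimes\xi$. The map $Y\mapsto\sum_\xi e^{Y:\xi\otimes\xi}\xi\otimes\xi$ is the gradient of a strictly convex function, and it is an analytic diffeomorphism onto that interior. This gives the coefficients $\alpha$. Expanding $\hat J$ in a basis chosen among the directions gives $s$.
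\end{proof}

Let $\sigma(k)=1-(av\cdot k)^2/|k|^2$. The quadratic form $|k|^2\sigma(k)$ is not identically zero on $\xi^\perp$, so it vanishes on at most two lines. Fix three pairwise nonparallel integer vectors in $\xi^\perp$. Since $av$ is bounded, there is a partition of unity in the variable $av$ which splits a lattice stream into three, each with an integer vector $k\perp\xi$ such that
\begin{equation}\label{nonres}
|\sigma(k)|\geq3c_0>0\quad\text{on its support.}
\end{equation}

\subsection{Free moves}
For a symmetric tensor $\Psi$ let
\[
(\inc\Psi)^{ij}=\varepsilon^{ii_1i_2}\varepsilon^{jj_1j_2}\partial_{x_{i_1}}\partial_{x_{j_1}}\Psi_{i_2j_2}.
\]
This tensor is symmetric and divergence free. Define vector fields $G$ and $\tilde G$ by
\[
G^{i_1}=\varepsilon^{ii_1i_2}\varepsilon^{ij_1j_2}\partial_{x_{j_1}}\Psi_{i_2j_2},\qquad
\tilde G^{j_1}=\varepsilon^{ii_1i_2}\varepsilon^{jj_1j_2}\partial_{x_{i_1}}\Psi_{i_2j_2}\,\partial_{x_j}v^i .
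\]
Then $\tr\inc\Psi=\Div G$ and $\inc\Psi:\nabla v=\Div\tilde G$. Hence $\cE(v,\inc\Psi,J_\Psi)=0$ for
\[
J_\Psi=-\tfrac12(D_tG-G\cdot\nabla v+G\Div v)-\tilde G=O(\nabla\Psi).
\]
We call $(R,J)\mapsto(R+\inc\Psi,\,J+J_\Psi+\curl V)$ a \emph{free move}. It leaves $\Div R$, $\cE$, $\cF$ and $\cH$ unchanged.

Potentials $\Psi_0,V_0$ given in a chart are always pulled back to $\Psi=(\nabla z)^\top\Psi_0\nabla z$ and $V=(\nabla z)^\top V_0$. The chain rule gives
\begin{equation}\label{incpull}
\inc\Psi=(\inc_z\Psi_0)^\sharp+O(b\nabla\Psi_0)+O(b^2\Psi_0).
\end{equation}

\begin{lm}[Modulation]\label{mod}
Let $(\alpha\xi^\sharp,s)$ be a lattice stream for a chart $\Phi$, with $\alpha\lesssim_\lambda A$, $s\lesssim_\lambda1$ and $\lambda\geq1$. Let $\phi\geq0$ be a function on $\T^3$ with $\xi\cdot\nabla\phi=0$ and $\av{\phi^2}=1$, and let $\mu\geq\lambda$ be an integer. There is a free move which replaces the stream by $\big(\phi(\mu\Phi)\alpha\xi^\sharp,\,s/\av{\phi^3}\big)$ plus errors
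\[
\mathring R\lesssim_\mu A^2\lambda/\mu,\qquad\mathring J\lesssim_\mu(A^3\lambda+A^2)/\mu .
\]
The move is supported in the support of $\alpha$. The lemma also holds with $\la$ throughout, and then $\phi$ may be a bump whose radius is a fixed multiple of $\theta$.
\end{lm}

\begin{proof}
Solve $\Delta\varphi_2=\phi^2-1$ and $\Delta\varphi_3=\phi^3/\av{\phi^3}-1$ on $\T^3$. Then
\[
\inc\big(\varphi_2(|\xi|^2\bI-\xi\otimes\xi)\big)=(\phi^2-1)\,\xi\otimes\xi,\qquad\curl(\xi\times\nabla\varphi_3)=\big(\phi^3/\av{\phi^3}-1\big)\xi .
\]
Write the current of the stream as $\gamma\xi^\sharp$, and use the potentials
\[
\mu^{-2}\rho\alpha^2\varphi_2(\mu\Phi)(|\xi|^2\bI-\xi\otimes\xi),\qquad\mu^{-1}\gamma\,\xi\times(\nabla\varphi_3)(\mu\Phi).
\]
The errors are $J_\Psi$ and the terms in which some derivative misses the fast variable.
\end{proof}

\subsection{Waves}\label{s:waves}
A \emph{wave} is a function $\wf(t,x,y)$ evaluated at a phase $y=k\cdot\Phi$, $k\in\Z^3$. We require that it be periodic with mean zero in $y$, and that an $x$-derivative at fixed $y$ cost at most $C\theta|k|$. It is \emph{nonresonant} if $|\sigma(k)|\geq c_0$ on its support. We write $\partial_y^{-1}$ for the primitive with mean zero.

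\begin{lm}[Inverse divergence]\label{wkb}
The following equations can be solved up to negligible errors. The solutions are waves in the same class as the data, with no larger support in $(t,x)$.
\begin{enumerate}
\item[(a)] Suppose that $\partial_jy=\lambda$ and that $\partial_j$ costs $C\theta\lambda$ at fixed $y$. Then a scalar wave $\wg$ equals $\partial_jH$, and also $\Div(\Theta e_j)$, with $H,\Theta=O(\wg/\lambda)$.
\item[(b)] A vector wave $\wf$ equals $\Div S$ with $S=O(\wf/|k|)$ symmetric. The leading term of $S$ is
\[
|\nabla y|^{-2}\,\partial_y^{-1}\big(\wf\otimes\nabla y+\nabla y\otimes\wf-(\wf\cdot\nabla y)\Id\big).
\]
\item[(c)] Suppose that $\partial_1y=0$, $\partial_2y=\lambda$, $\partial_3y=\lambda_3\geq\lambda$, and that $x$-derivatives at fixed $y$ cost $C\theta\lambda$. Let $\wf$ have size $F$ and let $\wf\cdot\nabla z_3$ have size $F_3\in[F/\lambda,F]$. Then $\wf=\Div(S+\pi\Id)$, where $S=O(F/\lambda)$ is tangential and $\pi=O(F_3/\lambda_3)$.
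\end{enumerate}
\end{lm}

\begin{proof}
In each case we solve the equation in which only $y$ is differentiated. The residual is a wave, smaller by a factor $C\theta$, and we repeat a bounded number of times. This proves (a) and (b).

In (c), take $\pi=\partial_y^{-1}(\wf\cdot\nabla z_3)/(\nabla y\cdot\nabla z_3)$. Then $\wf-\partial_y\pi\,\nabla y$ is tangential. Apply the formula of (b) to it, with $\Pi\nabla y$ and $\Pi$ in place of $\nabla y$ and $\Id$. The residual has size $C\theta F$. By \eqref{piola}, its normal component has size $C\theta F_3+CbF/\lambda\leq C\theta F_3$. So the argument can be repeated.
\end{proof}

We use profiles $g(s,y)$, periodic in $y$, with
\begin{equation}\label{profile}
\av g=0,\qquad\av{g^2}=1,\qquad\av{g^3}=s\qquad(|s|\leq C).
\end{equation}
They can be supported in any given interval, together with any fixed number of their primitives. To see this, take a thin bump $g_0$, corrected to have enough vanishing moments, with $\av{g_0^2}=1$ and $\av{g_0^3}\geq2C$. Let $g_1$ be a disjoint translate, and put $g=g_0\cos\vartheta-g_1\sin\vartheta$. The angle $\vartheta(s)$ is the analytic solution in $(0,\frac\pi2)$ of $\av{g_0^3}(\cos^3\vartheta-\sin^3\vartheta)=s$.

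We now \emph{convert} a stream $(Z,s)$ into a velocity. Let $u$ be a background velocity with $\Div(\rho u)=0$, and put $D_t^u=\partial_t+u\cdot\nabla$. Let $y$ be a phase with $D_t^uy=Z\cdot\nabla y=0$. Let $j$ be an index with $\hat Z^j=0$ to which Lemma \ref{wkb}(a) applies. Set $W=g(s,y)Z$, solve $\partial_j\hat H=\rho\hat W$, and define
\begin{equation}\label{defw}
V=(\nabla z)^\top(\hat H\times\be_j),\qquad\rho w=\curl V=\rho W-(\Div\hat H)e_j+\text{negligible}.
\end{equation}
Then use Lemma \ref{wkb} to solve $\Div\Sigma=-\wf$ and $\Div(\Theta e_j)=\wg$ for the waves
\begin{align*}
\wf&=\Div(\rho W\otimes W-\rho Z\otimes Z)+\rho(D_t^uw+w\cdot\nabla u),\\
\wg&=\cE\big(u,\ \rho W\otimes W-\rho Z\otimes Z+\Sigma,\ \tfrac12\rho|W|^2W-\tfrac12s\rho|Z|^2Z\big)+\rho w\cdot D_t^uu .
\end{align*}

\begin{lm}[Conversion]\label{conv}
Convert several streams whose velocities $w$ have disjoint supports. Let $\varsigma$ be any smooth function for each of them, and set
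\begin{align*}
R'&=R+\sum\big[-\rho Z\otimes Z+\Sigma+\rho(W\otimes W-w\otimes w)\big],\\
J'&=J+\sum\big[-\tfrac12s\rho|Z|^2Z+\tfrac12\rho(|W|^2W-|w|^2w)-\Theta e_j\\
&\hspace{5em}-\big(R'w+\tfrac12(\tr R')w-\varsigma\rho w\big)-V\times\nabla\varsigma\big].
\end{align*}
Then passing from $(u,R,J)$ to $(u+\sum w,R',J')$ changes $\cF$ by a negligible term. It changes $\cH$ by $u$ times that term, plus a negligible term.
\end{lm}

\begin{proof}
Let $\Div(\rho w)=0$ and $R'=R+S-\rho w\otimes w$, with any symmetric $S$. Expanding $\cN$ gives
\begin{align*}
\cF'-\cF&=\rho(D_t^uw+w\cdot\nabla u)+\Div S,\\
\cH'-\cH&=u\cdot(\cF'-\cF)+\rho w\cdot D_t^uu+\cE\big(u,S,\,J'-J+R'w+\tfrac12(\tr R')w+\tfrac12\rho|w|^2w\big).
\end{align*}
Take $S=\sum(\rho W\otimes W-\rho Z\otimes Z+\Sigma)$ and use $\Div(\varsigma\curl V)=\Div(V\times\nabla\varsigma)$.
\end{proof}

\subsection{Pipes}\label{s:pipes}
We say that a lattice stream has \emph{size} $A\leq1$ if $\alpha\la_{A^{-3}}A$ and $s\la_{A^{-3}}1$.

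Given finitely many lattice streams, choose pairwise disjoint closed lines in $\T^3$ in their directions. Choose $d>0$ so that the $10d$-neighborhoods of the lines are embedded and disjoint. Modulate each stream at a frequency $\mu\geq A^{-3}$ by a bump $\phi$ of radius $\theta d$ around its line. We call the support of the modulated stream its \emph{pipe}. By Lemma \ref{mod}, the errors are
\begin{equation}\label{moderr}
\mathring R\la_\mu\frac1{A\mu},\qquad\mathring J\la_\mu\frac1\mu .
\end{equation}

Complete $\xi$ to a positively oriented orthogonal integer frame $(\xi,k_2,k_3)$. Let $z$ be the coordinates of $\Phi$ in the corresponding orthonormal frame, with the $z_1$-axis on the axis of the pipe. The modulated stream is $(Z,s)$ with $Z=\alpha e_1$. It satisfies $\alpha\la_\cA A$ and $s\la_\cA1$ for the family
\[
\cA=\{D_t,\ A^3\partial_1,\ \mu^{-1}\partial_2,\ \mu^{-1}\partial_3\}.
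\]
Convert it with $u=v$, $j=2$ and a phase $y=(\theta^{-2}\mu k_2+\mu_3k_3)\cdot\Phi$, where $\mu_3\geq0$. At fixed $y$, the operator $D_t$ costs $1$ and a derivative along $Z$ costs $A\cdot A^{-3}$. Hence, as waves of class $\cA$,
\begin{equation}\label{pipeest}
w\la A,\qquad V\la\frac A\mu,\qquad w-W\la\frac1{A^2\mu},\qquad\wf\la\frac1A,\qquad\wf\cdot\nabla z_3\la1 .
\end{equation}
Here $w$ is tangential and $V$ is parallel to $\nabla z_3$. The last bound holds because the normal part of the divergence of a tangential tensor contains no derivative of that tensor. With either (b) or (c) of Lemma \ref{wkb} we get
\begin{equation}\label{pipeest2}
\Sigma,\ \rho(W\otimes W-w\otimes w)\la\frac1{A\mu},\qquad\wg\la1,\qquad\Theta,\ \rho(|W|^2W-|w|^2w)\la\frac1\mu .
\end{equation}

\section{Construction of the perturbation}\label{s:first}

\subsection{Separation of the time intervals}
Let $A_k=\theta^{k/3}$, so that $A_K=b$ and $A_{2K}=b^2$. We construct functions $\eta_k$ with values in $[-1,1]$, which record the chart used at each point.

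\begin{lm}\label{sep}
After $k\leq2K$ rounds of free moves we have
\[
(R,J)=\big(c'\Id+A_k^2\Id+\mathring R_k,\ \mathring J_k\big)+\text{lattice streams of layers }0,\dots,k-1,
\]
where the term $A_k^2\Id$ is absent for $k=2K$. The number of streams is bounded, and the following hold.
\begin{enumerate}
\item[(i)] At frequency $\theta^{-k}$ we have $\mathring R_k\lesssim\theta^{1/3}A_k^2$, $\mathring J_k\lesssim A_k^3$ and $\eta_k\lesssim1$.
\item[(ii)] A stream of layer $k$ satisfies $\alpha\lesssim A_k$ and $s\lesssim1$ at frequency $\theta^{-k-1}$. If its sign is $\pm$, it is supported in $\{\eta_{k+1}=\pm1\}$.
\item[(iii)] $\eta_{k+1}=\pm1$ on $\{\pm\eta_k\geq0.3\}$. The moves that create layer $k$, and the errors $\mathring R_{k+1},\mathring J_{k+1}$, are supported in $\{|\eta_k|\leq\frac12\}$.
\item[(iv)] On $\{|\eta_{k-1}|>\frac12\}$, the streams of layer $k$ satisfy $\alpha\lesssim_bA_k$ and $s=0$.
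\end{enumerate}
\end{lm}

\begin{proof}
Apply Lemma \ref{geo} to a neighborhood of $\bI$. For each of its directions fix two profiles $\phi_\xi^\pm$ as in Lemma \ref{mod}, such that the sets $T^\pm=\bigcup_\xi\operatorname{supp}\phi_\xi^\pm$ are disjoint. Fix $\chi_1,\dots,\chi_4\geq0$ on $\R$ with $\sum\chi_j^2=1$, supported respectively in
\[
(0.3,\infty),\qquad(-0.1,0.5),\qquad(-0.5,0.1),\qquad(-\infty,-0.3).
\]
Fix a function $\Gamma:[-1,1]\times\T^3\to[-1,1]$ which equals $\pm1$ on
\[
\{(\eta,z):\pm\eta\geq0.3\}\cup\{(\eta,z):\pm\eta\geq-0.1,\ z\in T^\pm\}.
\]
These two closed sets are disjoint, so $\Gamma$ exists.

Start with $\mathring R_0=R-(1+c')\Id$, $\mathring J_0=J$, and a function $\eta_0(t)$ equal to $(-1)^i$ near each integer $i$. Given the objects at stage $k$, put
\[
\eta_{k+1}=\Gamma(\eta_k,\theta^{-k-1}\Phi_i)\quad\text{for }t\in[i,i+1].
\]
This function still equals $(-1)^i$ near $t=i$. Consider the pair $\big((A_k^2-A_{k+1}^2)\Id+\mathring R_k,\mathring J_k\big)$, omitting $A_{k+1}^2$ in the last round. Localize it by the functions $\chi_j(\eta_k)$. Decompose the first two pieces into lattice streams for $\Phi^+$, and the last two for $\Phi^-$. Each piece vanishes near the times where its chart jumps.

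The second and third pieces vanish near all integer times. On $[i,i+1]$ we modulate their streams by $\phi_\xi^+(\theta^{-k-1}\Phi_i)$ and $\phi_\xi^-(\theta^{-k-1}\Phi_i)$ respectively. If a stream belongs to $\Phi_{i+1}$, we first replace its direction $\xi^\sharp$ by that of the chart $\Phi_i$, then apply Lemma \ref{mod}, and then restore the direction. The two directions differ by $O(\theta)$.

Altogether $\mathring R_{k+1}\lesssim\theta A_k^2=\theta^{1/3}A_{k+1}^2$ and $\mathring J_{k+1}\lesssim\theta A_k^3=A_{k+1}^3$, which is (i). Properties (ii) and (iii) follow from the choice of $\Gamma$ and $\chi_j$. On the set in (iv) we have $|\eta_k|=1$ and $\mathring R_k=\mathring J_k=0$, so only a constant multiple of $\Id$ is decomposed there.
\end{proof}

We call the layers $k<K$ \emph{strong} and the others \emph{weak}. On $\{|\eta_K|>\frac12\}$, the weak streams add up to $(b^2\Id+\mathring R_K,\mathring J_K)$. The next two subsections take place in $\{|\eta_K|>0.6\}$, and there we work with this sum.

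\subsection{Clearing the pipes}
Each strong stream has a size $A\in[b,1]$. Split it as in \eqref{nonres}, and let $k_3$ be its nonresonant vector. Modulate all strong streams into pipes at the frequency
\[
\mu=\theta^{-c_1}N .
\]
Streams of equal sign get disjoint pipes by construction, and streams of opposite sign by Lemma \ref{sep}(ii).

In this subsection and the next, the exponents hidden in $\la$ do not depend on $c_1$. We take for $c_1$ a large absolute integer. Then, in the supremum norm,
\begin{equation}\label{small}
\text{terms }\la\frac1{A\mu}\text{ are at most }\theta b^2,\qquad\text{terms }\la\frac1\mu\text{ are at most }\theta b^3 .
\end{equation}
The same holds for their first three derivatives at scale $\mu^{-1}$. We call a term \emph{tiny} if it is $\la_NN^{-2}$. Tiny terms are set aside as part of the final error.

Fix a strong stream $(Z,s)$, $Z=\alpha e_1$, of sign $\pm$, and put
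\[
r=\mu|(z_2,z_3)|/d,\qquad\eta=\pm\eta_K(t,z_1,0,0).
\]
We work in the \emph{tube} $\{r<10,\ \eta>0.65\}$. There $\pm\eta_K-\eta=O(\theta)$. The tubes are disjoint, and the pipe lies in $\{r\leq\theta,\ \eta\geq0.95\}$. Our aim is to make the rest of the stress and current tangential near the pipe, up to an isotropic stress.

Let $\partial_j^{-1}$ be the primitive that vanishes at $z_j=0$, and let $|_0$ denote restriction to $z_2=0$.

\begin{lm}\label{poincare}
Let $D$ be a symmetric tensor and $J$ a vector field in the variables $z$, and let $f=\Div D$. Define a symmetric tensor $\Psi_0$ and a vector field $V_0$ by $(\Psi_0)_{2j}=0$ and
\begin{align*}
(\Psi_0)_{33}&=\partial_2^{-2}D^{11},\qquad(\Psi_0)_{13}=-\partial_2^{-2}D^{13}+z_2\,\partial_3^{-1}D^{12}|_0,\\
(\Psi_0)_{11}&=\partial_2^{-2}D^{33}+z_2\,\partial_3^{-1}\big(\partial_1\partial_3^{-1}D^{12}-D^{23}\big)|_0+\partial_3^{-2}D^{22}|_0,\\
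V_0&=\big(\partial_3^{-1}J^2|_0-\partial_2^{-1}J^3,\ 0,\ \partial_2^{-1}J^1\big).
\end{align*}
Then $J-\curl V_0=\be_2\,\partial_2^{-1}\Div J$. The tensor $L=D-\inc\Psi_0$ satisfies $L^{11}=L^{13}=L^{33}=0$ and
\[
L^{12}=\partial_2^{-1}f^1,\qquad L^{23}=\partial_2^{-1}f^3,\qquad L^{22}=\partial_2^{-1}(f^2-\partial_1L^{12}-\partial_3L^{23}).
\]
\end{lm}

\begin{proof}
Direct differentiation shows that $L^{11}$, $L^{13}$, $L^{33}$ vanish identically and that the other entries vanish at $z_2=0$. Now integrate $\Div L=f$ in $z_2$. The vector case is the same.
\end{proof}

\subsubsection*{Step 1: removing the errors}
Let $U=\partial_2^{-2}(\rho\alpha^2)$ and
\[
S_1=-\partial_1\partial_2U\,(e_1\otimes e_2+e_2\otimes e_1)+\partial_1^2U\,e_2\otimes e_2\la_\cA\frac1{A\mu}.
\]
In the chart, $\rho Z\otimes Z+S_1$ is divergence free. For a small absolute constant $\kappa>0$, define $D$ in the tube by
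\[
R=c'\Id+\rho Z\otimes Z+S_1+\kappa b^2\Pi+b^2\bI^\sharp+D .
\]
Thus $D$ consists of $\mathring R_K$, the errors \eqref{moderr}, and $b^2(\Id-\bI^\sharp)-\kappa b^2\Pi-S_1$. Free moves have not changed $\Div R$, which is $\lesssim_bb$ by \eqref{H}. Using \eqref{piola} and \eqref{small}, we obtain
\begin{equation}\label{Dest}
\Div D\la_\cA b,\qquad D\la_\mu b^2,\qquad(d/\mu)^i|\nabla^iD|\leq C\kappa b^2\quad(i\leq3),
\end{equation}
with an absolute constant $C$ in the last bound.

Solve $\nabla z_3\cdot\nabla\pi_0=\nabla z_3\cdot\Div D$ along the integral curves of $\nabla z_3$, with $\pi_0=0$ at $z_3=0$. These curves have length $O(1/\mu)$. So $\pi_0\la_\cA b/\mu\leq N^{-4/3}$, and $\Div(D-\pi_0\Id)$ is tangential. By \eqref{piola}, the divergence of $D-\pi_0\Id$ in the chart is a tangential term $\la_\cA b$ plus a term $\la_\mu b^3$. Lemma \ref{poincare} and \eqref{incpull} therefore give a potential $\Psi$ with
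\[
D=\inc\Psi+\pi_0\Id+L+\text{tiny},\qquad L\text{ tangential},\qquad L\la_\cA b/\mu .
\]
Let $\chi(r,\eta)$ be a cutoff which equals $1$ on $\{r\leq2,\ \eta\geq0.75\}$ and is supported in $\{r<3,\ \eta>0.7\}$. Perform the free move with potential $-\chi\Psi$. By \eqref{Dest} it changes $R$ by at most $C\kappa b^2$, and we fix $\kappa$ so that this is at most $b^2/10$. Where $\chi=1$, we now have
\[
R=(c'+\pi_0)\Id+\rho Z\otimes Z+S_1+L+\kappa b^2\Pi+b^2\bI^\sharp+\text{tiny}.
\]

\subsubsection*{Step 2: diverting the isotropic reserve}
Let $\omega(r)$ be nondecreasing, equal to $r^K$ for $r\leq\frac12$ and to $1$ for $r\geq1$. Let $\be_\vartheta$ be the angular unit vector in the $(z_2,z_3)$-plane. The tensor
\[
\Upsilon=\bI+2(r\omega'/\omega)\,\be_\vartheta\otimes\be_\vartheta
\]
ranges in a fixed compact set of positive definite matrices. Let $U_0'=r(\omega^2-1)$ with $U_0(1)=0$. Let $\zeta(\eta)$ equal $0$ for $\eta\leq0.8$ and $1$ for $\eta\geq0.85$, where $\zeta$ and $1-\zeta$ are squares of Gevrey functions. Since $\zeta$ does not depend on $(z_2,z_3)$,
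\[
\inc_z\big((d/\mu)^2\zeta U_0\,\be_1\otimes\be_1\big)=\zeta\big[\omega^2\Upsilon+(1-\omega^2)\be_1\otimes\be_1-\bI\big].
\]
Perform the free move with $b^2$ times this potential. It is supported in $\{r\leq1,\ \eta\geq0.8\}$, and its error in \eqref{incpull} is tiny.

For $r\leq3\theta$ we have $\omega^2\leq CN^{-2}$. So, up to a tiny term, we may replace $\omega$ by a truncation $\tilde\omega$ that vanishes for $r\leq2\theta$. Where $\chi=1$, this gives
\begin{equation}\label{cleared}
\begin{aligned}
R&=(c'+\pi_0)\Id+\rho Z\otimes Z+S+b^2(1-\zeta)\bI^\sharp+b^2\zeta\tilde\omega^2\Upsilon^\sharp+\text{tiny},\\
S&=\kappa b^2\Pi+b^2\zeta(1-\tilde\omega^2)\,e_1\otimes e_1+S_2 ,
\end{aligned}
\end{equation}
with $S_2=S_1+L\la_\cA1/(A\mu)$. The tensor $S$ is tangential. The two terms that follow it in \eqref{cleared} vanish on $\{r\leq2\theta,\ \eta\geq0.85\}$.

\subsubsection*{Step 3: the current}
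Let $\tilde J$ be the present current minus the currents of the strong streams. It consists of $\mathring J_K$, the errors \eqref{moderr}, and terms $J_\Psi\la b^2/\mu$. So $\tilde J\la_\mu b^3$, and by \eqref{small}, $|\tilde J|+\mu^{-1}|\nabla\tilde J|\leq Cb^3$.

Apply Lemma \ref{poincare} to $\tilde J$ in the chart, and perform the free move with potential $-\chi V_0$. Afterwards we still have $\tilde J\la_\mu b^3$ and $|\tilde J|\leq Cb^3$. Where $\chi=1$,
\[
\tilde J=e_2\,\partial_2^{-1}\big(\Div\tilde J/\det\nabla z\big).
\]
Free moves preserve $\cE$, whose original value $\cE_0$ is $\lesssim_b1$. Hence
\[
\Div\tilde J=\cE_0-\cE(v,R,0)-\Div\big(\tfrac12s\rho|Z|^2Z\big).
\]
On $\{r<2\theta,\ \eta>0.85\}$, formula \eqref{cleared} shows that the right side is $\la_\cA1$ up to a tiny term. We set aside the corresponding tiny current, multiplied by a cutoff equal to one on the pipe. Then $\tilde J\la_\cA1/\mu$ on the pipe.

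\subsection{The first generation}
Convert all strong streams as in Section \ref{s:pipes}, with $\mu_3=N^{4/3}$ and with Lemma \ref{wkb}(c). The direction of the phase is close to $k_3$, so the waves are nonresonant. Let $w_1$ be the sum of their velocities.

By \eqref{pipeest}, $\Sigma$ is a tangential tensor $\la1/(A\mu)$ plus $\pi_1\Id$, where $\pi_1\la N^{-4/3}$. All new terms are supported in the pipe. Apart from tiny terms, they belong to the class of the family
\[
\cA'=\{D_t,\ A^3\partial_1,\ \mu^{-1}\partial_2,\ N^{-4/3}\partial_3\}.
\]
Thus \eqref{cleared} remains true after we delete $\rho Z\otimes Z$, replace $\pi_0$ by $\pi_0+\pi_1$, and add a tangential term $\la_{\cA'}1/(A\mu)$ to $S_2$.

In Lemma \ref{conv} we choose
\[
\varsigma\rho=\tfrac52c'+2\kappa b^2+\tfrac32b^2|e_1|^2,
\]
so that $\varsigma\lesssim_b1$. On the pipe we have $\Pi w=w$ and $(e_1\cdot w)e_1=|e_1|^2w+O(w-W)$. Therefore, up to a tiny term,
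\[
R'w+\tfrac12(\tr R')w-\varsigma\rho w\la_{\cA'}\frac{b^2}{A^2\mu}+\frac1{A\mu}\cdot A+N^{-4/3}\la\frac1\mu .
\]
This vector is tangential. So are $V\times\nabla\varsigma$, $\Theta e_2$ and $|W|^2W-|w|^2w$, which obey the same bound. Hence the new current is tangential where $\chi=1$ and is $\la_{\cA'}1/\mu$ on the pipe, again up to a tiny term.

The constant $c_1$ is now fixed, and we identify $\mu$ with $N$ in all later bounds $\la$.

\subsection{Decomposition of the remaining stress}
The background velocity is now $u=v+w_1$. Let
\begin{equation}\label{pi}
\pi=c'+\sum(\chi\pi_0+\pi_1),\qquad\text{so that}\quad\pi-c'\la N^{-4/3},\quad\nabla\pi\la1 .
\end{equation}
Set aside $\pi\Id$, the tiny terms and $(\mathring R_{2K},\mathring J_{2K})$. We decompose what remains into streams on four sets.

\emph{Set 1} is $\{|\eta_K|<0.6\}$. Here we keep the weak streams of Lemma \ref{sep}.

\emph{Set 2} is $\{|\eta_K|>\frac12\}$ minus the sets $\{r\leq1,\ \eta\geq0.8\}$. Here the stress is within $b^2/5$ of $b^2\Id$ and the current is at most $Cb^3$. We apply Lemma \ref{geo} in the chart whose sign is that of $\eta_K$.

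\emph{Set 3} is, in each tube, $\{r<2,\ \eta>0.75\}$ minus $\{r\leq\theta,\ \eta\geq0.95,\ |\sigma(k_3)|\geq3c_0\}$. It does not meet the pipe. We apply Lemma \ref{geo} in the plane $k_3^\perp$ to $S$ and the current. We apply it in $\R^3$ to $\bI$ and $\Upsilon$, and multiply the resulting streams by $b\sqrt{1-\zeta}$ and $b\tilde\omega\sqrt\zeta$ respectively.

\emph{Set 4} is, in each tube, $\{r<2\theta,\ \eta>0.9,\ |\sigma(k_3)|>2c_0\}$. Here the stress is $S$. Take an orthonormal tangential frame $(\mathsf t_1,\mathsf t_2)$ with $\mathsf t_1$ parallel to $e_1$, and write $S=\rho Z_1\otimes Z_1+\rho Z_2\otimes Z_2$ with
\[
Z_1=\sqrt{S_{22}/\rho}\,\Big(\mathsf t_2+\frac{S_{12}}{S_{22}}\mathsf t_1\Big),\qquad Z_2=\sqrt{(S_{11}-S_{12}^2/S_{22})/\rho}\;\mathsf t_1 .
\]
Expanding the current in this basis gives bounded functions $s_1,s_2$. We call these two streams the \emph{carriers}. Only $S_2$ contributes to $S_{12}$. So on the pipe
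\begin{equation}\label{carrier}
Z_i\la_{\cA'}b,\qquad s_i\la_{\cA'}1,\qquad Z_1\cdot e_1\la_{\cA'}\frac1{AbN}.
\end{equation}

We glue these decompositions by a partition of unity which is $\la_N1$ and is built from fixed cutoffs in $\eta_K$, $\eta$, $r$, $r/\theta$ and $\sigma(k_3)$. The result has two properties. On the pipes of $w_1$, only the carriers are present. Wherever a carrier is present, every lattice stream has a direction in $k_3^\perp$.

For a given point, let $k\in[K,2K-1]$ be the least index with $|\eta_{k+1}|=1$, and set $\bar A=A_k$. If there is none, set $\bar A=b^2$. Then
\begin{equation}\label{local}
\text{every remaining lattice stream has size }\bar A\text{ at this point, and }\mathring R_{2K}\la\frac1{\bar AN^2}.
\end{equation}
Indeed, on Sets 2--4 we have $\bar A=b$. The layers below $k$ vanish at the point. The layers $k$ and $k+1$ have size $A_k$ by Lemma \ref{sep}(ii). The higher layers have frequency $N\leq\bar A^{-3}$ by Lemma \ref{sep}(iv). Finally, $\mathring R_{2K}$ vanishes unless $\bar A\leq\theta^{-1/3}b^2$.

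\section{Estimates on the new errors}\label{s:errors}

\subsection{The second generation}
Split the remaining lattice streams as in \eqref{nonres}, and now let $k_2$ be the nonresonant vector. Modulate them into pipes at frequency $N^2$. Convert them with $\mu_3=0$ and Lemma \ref{wkb}(b). Section \ref{s:pipes} applies, because $w_1$ vanishes on their supports. By \eqref{local}, \eqref{moderr} and \eqref{pipeest2}, this produces stresses $\la1/(\bar AN^2)$ and currents $\la N^{-2}$.

Convert the carriers with $j=3$, Lemma \ref{wkb}(b), and the phase $y=N^2k_3\cdot\Phi$. This phase is nonresonant on Set 4. It satisfies $D_t^uy=0$, because $w_1$ is tangential.

A lattice stream that meets Set 4 has its direction in $k_3^\perp$. So its pipe lies where $y$ belongs to a short interval modulo $2\pi$. We support the two carrier profiles, and the primitives of them that occur, in disjoint intervals which avoid these. Streams of opposite sign are separated by $\eta_{2K}$. Hence all velocities of the second generation have disjoint supports. Their sum $w_2$ satisfies $w_2\la\bar A$, and their potentials satisfy $V\la bN^{-2}$.

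\subsection{Errors of the carriers}
In this subsection, bounds refer to the family $\{D_t,N^{-1}\partial_1,N^{-1}\partial_2,N^{-4/3}\partial_3\}$ at fixed $y$. Let $(Z,s)$ be a carrier, with $W$ and $w$ as in \eqref{defw}. Write $w_1=\gamma_1e_1+\gamma_2e_2$. By \eqref{pipeest},
\[
\gamma_1\la_{\cA'}A,\qquad\gamma_2\la_{\cA'}\frac1{A^2N},\qquad\nabla u\la N^{4/3}.
\]
So $D_t^u$ costs $N$ in general, but only $A^{-2}\leq N^{2/3}$ on functions of class $\cA'$. Outside the pipe, $D_t^u=D_t$. Using \eqref{carrier}, we get
\begin{equation}\label{lift}
D_t^uu\la N^{1/3},\qquad D_t^uW+W\cdot\nabla u=g\,f_0+O(N^{1/3}),\qquad f_0=(Z\cdot\nabla\gamma_1)\,e_1 .
\end{equation}
The term $f_0$ is the force exerted by the shear of the pipe. It is large, but it is almost orthogonal to $Z$:
\begin{equation}\label{nowork}
f_0\la N^{2/3},\qquad f_0\cdot Z\la1 .
\end{equation}
For $Z_1$ this follows from $Z_1\cdot\nabla\gamma_1\la AbN$ and \eqref{carrier}. For $Z_2$, which is parallel to $e_1$, it follows from $Z_2\cdot\nabla\gamma_1\la bA^{-2}\leq b^{-1}$.

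The divergence in \eqref{defw} involves only $\partial_1$ and $\partial_2$. Hence $w-W\la bN\cdot N^{-2}=N^{-4/3}$, and
\[
W\otimes W-w\otimes w\la N^{-5/3},\qquad|W|^2W-|w|^2w\la N^{-2}.
\]
Also $D_t^u(w-W)+(w-W)\cdot\nabla u\la1$, and $\Div(\rho W\otimes W-\rho Z\otimes Z)\la b^2N=N^{1/3}$. So $\wf=\rho gf_0+O(N^{1/3})$. Since $f_0\cdot\nabla y=0$, Lemma \ref{wkb}(b) gives
\[
\Sigma=\Sigma_0+O(N^{-5/3}),\qquad\Sigma_0=-\frac{\rho\,\partial_y^{-1}g}{|\nabla y|^2}\,(f_0\otimes\nabla y+\nabla y\otimes f_0)\la N^{-4/3}.
\]
Here we used that each further term in that lemma gains a factor $N^{4/3}/N^2$, up to a power of $\theta$.

The tensor $\Sigma_0$ is trace free. Its support meets no other velocity of the second generation. By \eqref{nowork} and $Z\cdot\nabla y=0$,
\begin{equation}\label{sigma0}
\Sigma_0w_2=\Sigma_0W+\Sigma_0(w-W)\la N^{-2}.
\end{equation}

It remains to estimate $\wg$. By \eqref{lift} and \eqref{nowork},
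\[
\cE(u,\rho W\otimes W,0)=\rho W\cdot(D_t^uW+W\cdot\nabla u)\la1,
\]
and $\cE(u,\rho Z\otimes Z,0)$ is the average of this expression in $y$. The cubic terms contribute $b^3N=1$. The term $\cE(u,\Sigma,0)$ contributes $N^{-4/3}N^{4/3}=1$, and $\rho w\cdot D_t^uu$ contributes $bN^{1/3}=1$. Thus $\wg\la1$ and $\Theta\la N^{-2}$.

\subsection{Proof of Proposition \ref{core}}
Apply Lemma \ref{conv} to the whole second generation, with $\varsigma=\frac52\pi/\rho$, and put $w=w_1+w_2$. All streams have now been converted. By the two preceding subsections and \eqref{local},
\[
R'=\pi\Id+\sum\Sigma_0+R'',\qquad R''\la\frac1{\bar AN^2}\leq N^{-4/3}.
\]
Together with \eqref{pi}, this gives $R'-c'\Id\la N^{-4/3}$.

In the current, the contribution of $\pi\Id$ to $R'w_2+\frac12(\tr R')w_2$ is exactly $\varsigma\rho w_2$. The contribution of $\Sigma_0$ is bounded by \eqref{sigma0}. That of $R''$ is $\la N^{-2}$, because $w_2\la\bar A$. Next, $V\times\nabla\varsigma\la bN^{-2}$ by \eqref{pi}. The remaining terms are $\mathring J_{2K}$, the tiny terms and the currents estimated above. So $J'\la N^{-2}$. We also have $\nabla w_1\la N^{4/3}$ and $\nabla w_2\la bN^2=N^{5/3}$.

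Finally we check the family of vector fields. Outside the pipes of $w_1$, all these bounds hold for $\{D_t,N^{-2}\nabla\}$, and $w=w_2\la N^{-1/3}$ there. On those pipes they hold for $\{D_t,N^{-1}\partial_1,N^{-1}\partial_2,N^{-2}\partial_3\}$, and $w_1$ has no component along $\partial_3$. In both cases, $N^{-5/3}(D_t+w\cdot\nabla)$ and $N^{-2}\nabla$ are combinations of the given fields with coefficients $\la1$. Rule (A3) completes the proof.\qed

\section{Proof of the inductive proposition}\label{s:proof}

\subsection{The new main term}
Let $v'=v+w$. Since $\rho(\partial_t+v'\cdot\nabla)v'=\cF-\Div R'$ up to $O(a^{99})$, the new acceleration is $\la N^{2/3}$. By \eqref{par},
\[
\tau'/\tau=N^{-5/3-2\epsilon},\qquad(b')^{-1}\ell'/\ell\leq N^{-2-2\epsilon/3},\qquad a'/a=N^{-2/3+\epsilon}.
\]
Choose $K$ so large that $\theta^{-c}\leq N^{\epsilon/10}$ for all the absolute exponents $c$ that occurred. For small $a$, Proposition \ref{core} then gives \eqref{H1} for $(\rho,v',R',J')$ with the parameters $(a',\tau')$.

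\subsection{The electromagnetic field}
In the rescaled variables the wave operator is $\Box=a^2\partial_t^2-\Delta$, and $\partial_ty=-v\cdot\nabla y$. On a wave, $\Box$ acts as $\big((av\cdot\nabla y)^2-|\nabla y|^2\big)\partial_y^2$ plus terms that are smaller by a factor $C\theta$. For a nonresonant wave, this coefficient is comparable to $|k|^2$ in absolute value. Iterating as in Lemma \ref{wkb}, we find $\cB\la1$ such that $\Box\cB=\sum V$ up to a negligible term.

We return to the original units, where $\Box=\partial_t^2-\Delta$ and $\|\cB\|_k\leq N^ca\ell^{3-k}$ for $k\leq7$. Set
\begin{equation}\label{fields}
\tilde m=\curl\Box\cB,\qquad\tilde E=\curl\partial_t\cB,\qquad\tilde B=-\curl\curl\cB .
\end{equation}
These fields are divergence free. They satisfy $\partial_t\tilde E-\curl\tilde B=\tilde m$, $\partial_t\tilde B+\curl\tilde E=0$, and the bound \eqref{incr}.

Add them to $(m,E,B)$, and add to $(M,Q)$ the corresponding change of $\cN$. The Maxwell equations then hold exactly. Up to terms bounded by $a^{50}$ in $C^3$, the two equations \eqref{relaxed} have the residuals
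\[
f=n\tilde E+\tilde m\times B+(m+\tilde m)\times\tilde B,\qquad g=\tilde m\cdot\big(\nabla P'(n)+E\big)+(m+\tilde m)\cdot\tilde E .
\]
Move the curl in $\tilde m$ onto the other factor and use \eqref{H3}. This writes the full residuals as $f_0+\Div f_1$ and $g_0+\Div g_1$, with $\|f_i\|_k+\|g_i\|_k\leq N^ca\ell^{1-k}$ for $k\leq3$.

\subsection{Closing the equations}
Let $\cR$ be the inverse divergence of \cite{DS13}. It is a Fourier multiplier of order $-1$ on $\T^3$ with symmetric trace-free values, and $\Div\cR f=f-\av f$. By Schauder estimates, $\cR$, $\cR\Div$, $\nabla\Delta^{-1}$ and $\nabla\Delta^{-1}\Div$ are bounded on $C^{0.001}(\T^3)$.

\begin{lm}\label{close}
Suppose that $(m,M,Q,E,B)$ solves the Maxwell equations with $\av B=0$, and solves \eqref{relaxed} up to residuals $f=f_0+\Div f_1$ and $g=g_0+\Div g_1$. Suppose that for some $\varepsilon\leq1\leq\lambda$ and all $k\leq3$,
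\[
\|f_i\|_k+\|g_i\|_k\leq\varepsilon\lambda^k,\qquad\|(m,E,B)\|_k\leq C\lambda^k .
\]
Then we obtain a flow by adding $(\partial_t\bar E,M_c,Q_c,\bar E,0)$, where $\bar E=\bar E(t)$ and
\[
\|\bar E\|_{k+2}\leq C\varepsilon\lambda^k\quad(k\leq3),\qquad\|(M_c,Q_c)\|_k\leq C\varepsilon\lambda^{k+0.001}\quad(k\leq2).
\]
\end{lm}

\begin{proof}
Solve $\partial_t^2\bar E+\av n\bar E=-\av{f_0}$ with zero data at $t=0$. Adding $\partial_t\bar E$ to $m$ and $\bar E$ to $E$ preserves the Maxwell equations. The residuals become
\[
\tilde f=f+\partial_t^2\bar E+n\bar E+\partial_t\bar E\times B,\qquad\tilde g=g+\partial_t\bar E\cdot\big(\nabla P'(n)+E+\bar E\big)+m\cdot\bar E ,
\]
and $\av{\tilde f}=0$. Take
\[
M_c=-\cR\tilde f-\tfrac23\int_0^t\av{\tilde g}\,dt'\,\Id,\qquad Q_c=-\nabla\Delta^{-1}(\tilde g-\av{\tilde g}).\qedhere
\]
\end{proof}

We apply the lemma with $\varepsilon=N^ca\ell$ and $\lambda=\ell'^{-1}$. The resulting flow satisfies \eqref{incr}, and hence \eqref{H3}. Its splitting has the main term $\cN(\rho,v',R',J')$. Its remainder is $\cW-\cW^*+\cW^{\rm new}$, where
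\[
\cW^{\rm new}=(0,\ \tilde m-\rho w+\partial_t\bar E,\ M_c,\ Q_c).
\]
We have $\|\cW^{\rm new}\|_k\leq N^ca\ell^{0.999-k}$ for $k\leq2$. Since $\ell\geq a^7$ and $\tau\leq a^{5/2}$, interpolation gives
\[
\|\cW^{\rm new}\|_0+(\tau')^{4/3}\|\cW^{\rm new}\|_{4/3}\leq N^ca^{2/3}\tau\ell^{-0.001}\leq N^ca^{3.15}\leq\tfrac12(a')^{3.1}.
\]
With \eqref{oldW}, this proves \eqref{H2}.

All parameters, cutoffs and profiles were chosen using only the constants in the hypotheses. Every operation used is continuous in the $C^\infty$ topology. The only operations that are not local in time are the mollification and the backward flows, each with range $\tau$, and the integrations from $t=0$ in Lemma \ref{close}. This proves Proposition \ref{ind}.\qed

\section{Construction of a starting tuple}\label{s:start}

\begin{lm}\label{start}
Let $t_0<t_2<T$. There are constants $\Lambda,c_2>0$, independent of $\epsilon,K,\delta$, with the following property. For every large integer $a^{-1}$ and $\tau=a^6$, there is a continuous family of flows on $[-1,T+1]$, indexed by $\iota\in[0,1]$, with splittings that satisfy \eqref{H1}--\eqref{H3}. They coincide for $t\leq t_2$, and their momenta satisfy $\|(m^1-m^0)(T)\|_{C^0}\geq c_2$.
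\end{lm}

\begin{proof}
Let $\underline E$ be $\nabla\Delta^{-1}(h-n)$ plus the constant vector that makes $\av{n\underline E}=0$. Put
\[
\underline M=\Big(C_0-p(n)-\tfrac23\int_0^t\av\sd\,dt'\Big)\Id-\cR(n\underline E),\qquad\underline Q=-\nabla\Delta^{-1}(\sd-\av\sd).
\]
Then $(0,\underline M,\underline Q,\underline E,0)$ is a flow. For large $C_0$, the tensor $\underline M$ is positive definite on $[-2,T+2]$. By Lemma \ref{geo} with the identity chart and density $n$, the pair $(\underline M,\underline Q)$ is a sum of streams $(\alpha_\xi\xi,s_\xi)$ with $\alpha_\xi>0$.

Mollify $n$, $\alpha_\xi$ and $s_\xi$ at scale $a^2$ with an even Gevrey kernel. This changes them by $O(a^4)$ in every $C^k$. Call the mollified density $\rho$, and keep the names of the other functions.

As in \eqref{profile}, choose functions $\psi_\xi(s,z)$, $z\in\T^3$, which are constant along $\xi$ and have the moments $0,1,s$. Support them in disjoint thin tubes. Solve $-\curl\Delta G_\xi=\psi_\xi\xi$ in the variable $z$. Let $z^*(t)$ be a Gevrey path which vanishes for $t\leq t_2$. Choose $z^*(T)$ so that the shift by it moves a point where some $|\psi_\xi|$ is bounded below to a point outside all the tubes. Define
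\[
\cB=a^{12}\sum_\xi\rho\alpha_\xi\,G_\xi\big(s_\xi,\ a^{-4}x+\iota z^*(t)\big).
\]
Take $m=\tilde m$, $E=\underline E+\tilde E$ and $B=\tilde B$ from \eqref{fields}. Then $\tilde E,\tilde B=O(a^4)$ and
\[
v:=m/\rho=\sum\alpha_\xi\psi_\xi\xi+O(a^4).
\]
Each derivative in $x$ costs $a^{-4}$, and each derivative in $t$ costs $1$. Define $M$ and $Q$ by $\cN(\rho,v,a^2\Id,0)$.

The averages of $\rho v\otimes v$ and $\frac12\rho|v|^2v$ in the fast variable are $\underline M$ and $\underline Q$, up to $O(a^4)$. Also $\xi\cdot\nabla_z\psi_\xi=0$. So the residuals in \eqref{relaxed} consist of terms $O(a^4)$, divergences of such terms, and bounded terms with mean zero in the fast variable. Inverting the divergence in the fast variable brings the last kind to the form of the first two.

Lemma \ref{close} now applies with $\varepsilon=Ca^4$ and $\lambda=a^{-4}$. It gives a flow whose remainder, including the component $n-\rho$, satisfies $\|\cW\|_k\leq a^{3.9-4k}$ for $k\leq2$. This implies \eqref{H2}. The fields $\rho$ and $v$ are Gevrey at scale $a^4$, while $\tau=a^6$ and $\ell=a^7$. This implies \eqref{H1} and \eqref{H3}, with $\Lambda$ depending only on the data. The last two claims follow from the choice of $z^*$.
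\end{proof}

\section{Proof of the theorems}\label{s:thm}

Given $\beta<\frac27$, choose $\epsilon$ so that
\[
\beta<\beta':=\frac{2/3-\epsilon}{7/3+\epsilon}.
\]
Then choose $K$ and $\delta$ as required above, with $\delta$ so small that $N^c\leq\ell^{-(\beta'-\beta)/2}$ in \eqref{incr}.

Start from the flows of Lemma \ref{start} with a small amplitude $a_0$, and apply Proposition \ref{ind} repeatedly. For small $a_0$ we have $4\sum_q\tau_q<\min\{1,t_2-t_0\}$. So all the flows are defined on $[0,T]$, and their restrictions to $[0,t_0]$ do not depend on $\iota$.

By \eqref{par}, $a_q\ell_q^{-\beta'}$ does not depend on $q$. Interpolation in \eqref{incr} gives
\[
\|m_{q+1}-m_q\|_\beta+\|(E_{q+1}-E_q,B_{q+1}-B_q)\|_{1+\beta}\leq C\ell_q^{(\beta'-\beta)/2}.
\]
The right side is summable. Hence $m_q\to m$ in $C^\beta$ and $(E_q,B_q)\to(E,B)$ in $C^{1,\beta}$.

Since $R_q$, $J_q$ and $\cW_q$ tend to zero uniformly, we have
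\[
M_q\to\frac{m\otimes m}n,\qquad Q_q\to\frac{|m|^2m}{2n^2}.
\]
So the limit solves \eqref{EM}. The $C^1$ fields $E,B$ satisfy Poynting's identity
\[
\tfrac12\partial_t(|E|^2+|B|^2)+\Div(E\times B)=m\cdot E .
\]
Combining it with the limit of the second equation in \eqref{relaxed}, and with $\partial_tP(n)=0$, gives \eqref{energy}.

The convergence is uniform in $\iota$, so $\iota\mapsto m^\iota$ is a continuous curve in $C^0$. By \eqref{incr}, each $m^\iota$ is within $\sum_qN_q^ca_q<c_2/3$ of its starting momentum when $a_0$ is small. Therefore $m^0\neq m^1$, and the curve contains uncountably many distinct solutions. This proves Theorem \ref{main}, and Theorem \ref{second} follows.\qed

\appendix
\section{Gevrey calculus}

We use the following rules. In (A1)--(A3), the new constant is polynomial in the old ones.

\begin{enumerate}
\item[(A1)] $\cG_\cX(A)\cdot\cG_\cX(A')\subset\cG_\cX(AA')$, and each $X\in\cX$ maps $\cG_\cX(A)$ to itself.
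\item[(A2)] Let $F$ be uniformly Gevrey of order two on the range of $f$, and let $Xf\in\cG_\cX(1)$ for all $X\in\cX$. Then $F(f)\in\cG_\cX(1)$.
\item[(A3)] If each field of a family $\mathcal Y$ is a combination of the fields of $\cX$ with coefficients in $\cG_\cX(1)$, then $\cG_\cX(A)\subset\cG_{\mathcal Y}(A)$.
\item[(A4)] Under \eqref{H}, we have $\nabla\Phi_i-\Id\lesssim_b\theta$ for $|t-i|\leq1$.
\end{enumerate}

For (A1)--(A3), expand a word $X_1\cdots X_k$ by the Leibniz and chain rules. The expansion has the same combinatorics as that of a $k$-th derivative in one variable, whether or not the fields commute. Since $\prod j_i!\leq k!$ when $\sum j_i=k$, the result is bounded by $C^kk!$ times the corresponding expression for analytic majorants. That expression is at most $C^{k+1}k!$.

For (A4), let $\gamma(t)$ be a trajectory of $v$ and use the coordinates $(t,\tilde x)$, $\tilde x=b(x-\gamma(t))$. By \eqref{H}, the velocity in these coordinates, $b(v-\dot\gamma)$, is $\lesssim_b1$ on bounded sets. By (A3), the class $\lesssim_b$ is therefore the usual Gevrey class in $(t,\tilde x)$, with comparable constants. Flows of Gevrey vector fields over bounded times, and inverses of Gevrey diffeomorphisms, are Gevrey with uniform bounds \cite[Chapter 1]{BF}. Hence $\nabla\Phi_i\lesssim_b1$. Integrating $D_t\nabla\Phi_i=-\nabla\Phi_i\nabla v$ along the flow gives the factor $\theta$. The same result on flows, applied in the coordinates $(t,A^{-3}z_1,\mu z_2,\mu z_3)$, gives the bound on $\pi_0$ in Section \ref{s:first}.

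\end{document}
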